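\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
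\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tns}{\otimes}

\begin{document}

\title{Rationality of Orbit Spaces for K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhargava, Ho and Kumar parametrized nineteen moduli spaces of lattice-polarized K3 surfaces by orbits of representations. They deduced that these spaces are unirational, and asked which of them are rational. We prove that eighteen of the nineteen are rational over $\Q$, and hence over every field of characteristic $0$. Among them are the moduli space of $2\times2\times2\times2\times2$ matrices and the moduli space of webs of quadrics in $\PP^3$; the rationality problem for the latter was raised by Dolgachev and Kond\=o. The remaining space, that of $4\times4\times4$ matrices, is left undecided. We show that it is the base of a Severi--Brauer fibration with rational total space.
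\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the general orbits of a representation $V$ of a group $G$ classify a family of geometric objects, the general object can be written down with free parameters, namely the coordinates on $V$. These parameters are redundant, since a whole orbit gives a single object. To remove the redundancy one needs algebraically independent invariants that separate general orbits. In other words, one needs the quotient $V/G$ to be rational.

For K3 surfaces, a large supply of orbit parametrizations was found by Bhargava, Ho and Kumar \cite{BHK}. Their main theorem \cite[Theorem~1.3]{BHK} concerns the nineteen representations in Table~\ref{table}. In each case it identifies the orbits in an open subset of $V$ with the points of an open subvariety of a moduli space $\mathcal M_{\Lambda,S}$ of K3 surfaces polarized by a lattice $\Lambda$, with a distinguished set of classes $S$. It follows that these moduli spaces are unirational. The authors pose the problem of deciding which of them are rational, either over an algebraically closed field or over the ground field.

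In this paper we solve both forms of this problem for every line of the table but one. Let $M_n$ denote the quotient $V/G$ for Line $n$, that is, a variety over $\Q$ with function field $\Q(V)^G$. It is a birational model of $\mathcal M_{\Lambda,S}$, and we give the moduli space this $\Q$-structure. The groups $G$ are recalled in \S\ref{sec:notation}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.12}
\small
\begin{tabular}{|c|c|c|l|c|}
\hline
No. & Representation $V$ & $\dim M_n$ & Birational model of $M_n$ & Section\\
\hline
1 & $S^8\oplus S^{12}$ & 18 & $\PP(S^8)/\PGL_2\times\A^{13}$ & \S\ref{sec:1}\\
2 & $S^4\tns S^4$ & 18 & $\PP(S^3\tns S^3)/\PGL_2^2\times\A^9$ & \S\ref{sec:2}\\
3 & $S^2\tns\Sym^3(3)$ & 18 & $\cP\times\A^{10}$ & \S\ref{sec:3}\\
4 & $3\tns3\oplus\Sym^2(3)\tns\Sym^2(3)$ & 18 & $\cP\times\A^{10}$ & \S\ref{sec:4}\\
5 & $2\tns2\tns\Sym^2(4)$ & 18 & $M_{12}\times\A^9$ & \S\ref{sec:quadrics}\\
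6 & $4\tns4\tns4$ & 18 & (rationality undecided) & \S\ref{sec:rr}\\
7 & $3\tns\Sym^2(3)\oplus\Sym^2(3)\tns3$ & 18 & $\cP\times\A^{10}$ & \S\ref{sec:7}\\
8 & $S^2\tns S^2\tns S^2$ & 17 & $M_{13}\times\A^9$ & \S\ref{sec:8}\\
9 & $2\tns2\tns2\tns2\tns2$ & 16 & $M_{14}\times\A^9$ & \S\ref{sec:pent}\\
10 & $S^2\tns\Sym^2(4)$ & 11 & $\PP(S^8)/\PGL_2\times\A^{6}$ & \S\ref{sec:quadrics}\\
11 & $2\tns2\tns2\tns S^2$ & 11 & $M_{15}\times\A^5$ & \S\ref{sec:sym}\\
12 & $4\tns\Sym^2(4)$ & 9 & quadric bundle with a section & \S\ref{sec:webs}\\
13 & $2\tns S^2\tns S^2$ & 8 & $\A^3/\fS_3\times\A^5$ & \S\ref{sec:8}\\
14 & $2\tns2\tns2\tns4$ & 7 & linear quotient of $\fS_4$ & \S\ref{sec:pent}\\
15 & $2\tns2\tns S^3$ & 6 & $M_{18}\times\A^3$ & \S\ref{sec:sym}\\
16 & $S^2\tns S^3$ & 5 & linear quotient of $\fS_3$ & \S\ref{sec:sym}\\
17 & $\Sym^3(4)$ & 4 & $\PP(1,2,3,4,5)$ & \S\ref{sec:sym}\\
18 & $2\tns S^4$ & 3 & $\PP(1,2,3,4)$ & \S\ref{sec:sym}\\
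19 & $S^5$ & 2 & $\PP(1,2,3)$ & \S\ref{sec:sym}\\
\hline
\end{tabular}
\medskip
\caption{The representations of \cite[Table~1]{BHK}, with the same numbering. Here $S^d=\Sym^d(2)$, and $\cP$ is the moduli space of pencils of plane cubics.}
\label{table}
\end{table}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every line of Table~$\ref{table}$ other than Line $6$, the field $\Q(V)^G$ is purely transcendental over $\Q$. Thus a dense $G$-stable open subset of $V$ has a geometric quotient that is isomorphic over $\Q$ to an open subset of affine space.
\end{theorem}

\begin{corollary}
These eighteen moduli spaces $\mathcal M_{\Lambda,S}$ are rational over every field of characteristic $0$.
\end{corollary}

Several cases were known over $\C$. Lines 17 and 19 belong to classical invariant theory. Line~1 follows from work of Katsylo \cite{Kat}, and Lines 16 and 18 are due to Ma \cite{Ma}. Line~2 is also attributed to \cite{Ma} in \cite{BHK}, but the theorem there concerns bidegrees $(a,b)$ with $a\ne b$, so we do not rely on it. Over $\C$, Line~10 can be deduced from Katsylo's theorem that the moduli space of curves of genus $3$ is rational \cite{Kat3}. We treat these lines as well, because we need them over $\Q$.

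The two cases requiring the most work are Lines 12 and 9, called in \cite{BHK} the doubly symmetric Rubik's revenge and the penteract. The space $M_{12}$ classifies webs of quadrics in $\PP^3$, or equivalently Cayley's quartic symmetroids. It is birationally a finite cover of the moduli space of nodal Enriques surfaces. Dolgachev and Kond\=o proved that the latter is rational, and pointed out the rationality of the cover as a difficult problem \cite[Remark~6.5]{DK}. Our starting point is a theorem of Reye, which replaces a web by an unordered pair of twisted cubics. We then exhibit $M_{12}$ as a bundle of six-dimensional quadrics, with a section, over a rational threefold. For penteracts, we first split off nine free variables to reach the space of $2\times2\times2\times4$ matrices, and then reduce that space to a linear quotient of $\fS_4$.

The general tools are standard: slices, the no-name lemma, and the double bundle method of Bogomolov and Katsylo \cite{BK}, in the Grassmannian form used by B\"ohning and Graf von Bothmer \cite{BB}. As in \cite{Ma}, we repeatedly fiber a space of tensors over a Grassmannian. No computer calculations are needed.

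We have not been able to decide whether $M_6$, the moduli space of determinantal quartic surfaces, is rational, or even stably rational. For it we prove only the following weaker statement, which rests on a theorem of Formanek \cite{F4}.

\begin{theorem}\label{thm:rr}
The moduli space of determinantal quartic surfaces together with a plane section is rational over $\Q$. Its generic fiber over $M_6$ is a Severi--Brauer threefold.
\end{theorem}

\medskip
\noindent{\bf Outline.} In \S\ref{sec:prelim} we collect the facts about quotients that are used throughout. In \S\ref{sec:classical} we treat the families of small Picard number that are given by classical equations. Webs of quadrics are studied in \S\ref{sec:webs}, and two related spaces in \S\ref{sec:quadrics}. Penteracts are studied in \S\ref{sec:pent}, and the remaining symmetric tensors in \S\ref{sec:sym}. Each of these five sections opens with the part of Theorem~\ref{thm:main} that it proves. Theorem~\ref{thm:rr} is proved in \S\ref{sec:rr}.

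\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{sec:notation}

\begin{itemize}
\item Varieties, groups and maps are defined over $\Q$, and $X\sim Y$ means that $X$ and $Y$ are birational over $\Q$. Conditions such as dominance and generic injectivity are checked on complex points.
\item We write $X/G$ for a variety with function field $\Q(X)^G$. By Rosenlicht's theorem, a set of invariants generates this field if and only if it separates general orbits. An action is \emph{generically free} if the general stabilizer is trivial. A faithful action of a torus or of a finite group on an irreducible variety is generically free.
\item In a tensor product, an integer $n$ denotes the standard representation of $\SL_n$, and $S^d=\Sym^d(2)$. Each $S^d$ is self-dual, and is a representation of $\PGL_2$ when $d$ is even. The Grassmannian of $m$-dimensional subspaces of $R$ is $\Gr(m,R)$, and $\cU$ is its tautological subbundle. The symmetric group is $\fS_n$.
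\item Except in Lines 1, 4 and 7, the space $M_n$ is the quotient of $\PP(V)$ by the product of the groups $\PGL$ attached to the tensor factors. In Line~1, the group is $\PGL_2\times\Gm$, and $\Gm$ acts on the two summands with weights $2$ and $3$. In Lines 4 and 7, the two summands are scaled independently and $\PGL_3^2$ acts. In Line~4, moreover, the $(2,2)$-form is taken modulo multiples of the $(1,1)$-form.
\end{itemize}

\subsection{Rational quotients}

We use the \emph{slice method} in the following form. If $G$ acts on $X$, and a general $G$-orbit meets an irreducible locally closed subvariety $Y$ in exactly one orbit of a subgroup $H$ preserving $Y$, then $X/G\sim Y/H$. For example, $(G/H\times Y)/G\sim Y/H$ for any $G$-variety $Y$. Likewise, for two subgroups $H,H'$ of $G$, the double coset space may be computed either as $(G/H')/H$ or as $(G/H)/H'$. In all these cases the generic stabilizers on the two sides are isomorphic.

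The next statement is the \emph{no-name lemma}; see \cite[\S3]{CTS}. It holds because a generically free action is a torsor over a dense open set, and linearized vector bundles descend along torsors.

\begin{lemma}\label{lem:noname}
Let $G$ act generically freely on $X$, and let $\cE$ be a $G$-linearized vector bundle of rank $r$ on a dense $G$-stable open subset of $X$. Then
\[
\cE/G\sim X/G\times\A^r,\qquad \PP(\cE)/G\sim X/G\times\A^{r-1},\qquad \Gr(m,\cE)/G\sim X/G\times\A^{m(r-m)}.
\]
\end{lemma}

We apply it in both directions, trading free variables for representations and back. Here is a first example.

\begin{lemma}\label{lem:pgl2}
Let $R$ be a representation of $\PGL_2$ such that the action on $\PP(R)$ is generically free. Then $\PP(R)/\PGL_2\times\A^6$ is rational.
\end{lemma}

\begin{proof}
The group $\PGL_2=\SO_3$ acts generically freely on $E=S^2\oplus S^2$, and the Gram matrix of a pair of vectors gives $E/\PGL_2\sim\A^3$. Hence
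\[
\PP(R)/\PGL_2\times\A^6\sim(\PP(R)\times E)/\PGL_2\sim\A^3\times\PP(R).\qedhere
\]
\end{proof}

The following lemma is the double bundle method; compare \cite{BK} and \cite[\S5]{BB}.

\begin{lemma}\label{lem:double}
Let $\Phi:R\tns R'\to E$ be a map of representations, with $\dim R=\dim R'+2$. Suppose that, over $\C$, there are $K\in\Gr(2,R)$ and $f\in E^\vee$ such that
\begin{enumerate}
\item[{\rm(a)}] $\Phi$ is injective on $K\tns R'$;
\item[{\rm(b)}] $f$ vanishes on $\Phi(K\tns R')$, and the bilinear form $f\circ\Phi$ has rank $\dim R'$.
\end{enumerate}
Then $\PP(E^\vee)$ is equivariantly birational to $\PP(\cE)$, where $\cE$ is an invariant subbundle of the trivial bundle $E^\vee$ over an open subset of $\Gr(2,R)$, of rank $\dim E-2\dim R'$.
\end{lemma}

\begin{proof}
Over the open set where (a) holds, let $\cE_K$ be the annihilator of $\Phi(K\tns R')$. Then $\PP(\cE)$ is irreducible of dimension $\dim E-1$. On the nonempty open subset where (b) holds, $K$ is the left kernel of $f\circ\Phi$. So the projection $\PP(\cE)\to\PP(E^\vee)$ is generically injective, and hence birational.
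\end{proof}

Finally, we record a test for generic freeness. For $g\in\GL(R)$, let $e(g)$ be the largest dimension of an eigenspace of $g$.

\begin{lemma}\label{lem:free}
Let $G\subset\GL(R)$ be semisimple. Suppose that every $g\ne1$ in $G(\C)$ that is semisimple or unipotent satisfies
\[
m(e(g)-1)+\dim(\text{conjugacy class of }g)<\dim\Gr(m,R).
\]
Then $G$ acts generically freely on $\Gr(m,R)$.
\end{lemma}

\begin{proof}
A $g$-stable subspace has a $g$-stable complete flag. Each step in such a flag is the choice of an eigenline in a quotient of $R$, and eigenspaces in quotients have dimension at most $e(g)$. So the fixed locus of $g$ has dimension at most $m(e(g)-1)$, and the subspaces fixed by some conjugate of $g$ lie in a proper closed subset. A nontrivial stabilizer contains a nontrivial unipotent element or an element of prime order, and such elements form countably many conjugacy classes. Thus a very general point has trivial stabilizer. Since this condition is constructible, so does a general point.
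\end{proof}

\subsection{Three homogeneous spaces}

\begin{lemma}\label{lem:homog}
\begin{enumerate}
\item[{\rm(a)}] If $\dim U=3$, the isomorphisms $S^2\to U$, taken modulo scalars and $\PGL_2$, form an open subset of $\PP(\Sym^2U)$.
\item[{\rm(b)}] If $\dim U=4$, the isomorphisms $2\tns2\to U$, taken modulo $\GL_2\times\GL_2$, form an open subset of $\Gr(3,\wedge^2U)$.
\item[{\rm(c)}] The group $\PGL_4\times\PGL_3$ has an open orbit on $\Gr(2,4\tns3)$. It contains a $\Q$-point whose stabilizer is $\PGL_2$, acting through $S^3$ and $S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the image of the invariant conic.

For (b), write $U=A\tns B$ and take the subspace $\Sym^2A\tns\wedge^2B$ of $\wedge^2U$. Its decomposable elements are the lines of one ruling of the Segre quadric, so its stabilizer in $\PGL(U)$ is $\PGL(A)\times\PGL(B)$. Its orbit therefore has dimension $9=\dim\Gr(3,6)$.

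For (c), consider the pencil $S^1\subset\Hom(S^2,S^3)$ of multiplication maps. After composing with an element of $\PGL_2$, an element of its stabilizer fixes every member of the pencil up to scalars. It then preserves each hyperplane $\ell\cdot S^2$ of $S^3$. These hyperplanes form a twisted cubic, so the element is scalar on $S^3$, and then on $S^2$. The orbit has dimension $15+8-3=\dim\Gr(2,12)$.
\end{proof}

View a tensor in $U\tns R$ as a map $U^\vee\to R$ and take its image. Parts (a) and (b) then give the following $\GL(R)$-equivariant birational equivalences:
\begin{align}
\PP(S^2\tns R)/\PGL_2&\sim\PP(\Sym^2\cU)&&\text{over }\Gr(3,R),\label{eq:conic}\\
\PP(2\tns2\tns R)/\PGL_2^2&\sim\Gr(3,\wedge^2\cU)&&\text{over }\Gr(4,R).\label{eq:ruled}
\end{align}
In the same way, $\PP(m\tns R)/\PGL_m\sim\Gr(m,R)$. The usefulness of \eqref{eq:ruled} comes from the fact that $-1$ acts trivially on $\wedge^2\cU$. This bundle may therefore descend to a quotient even when $\cU$ does not.

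\section{The classical families of small Picard number}\label{sec:classical}

In this section we treat the families recalled in \cite[\S3]{BHK}. We include Line~13, which is needed for Line~8.

\begin{theorem}\label{thm:classical}
The spaces $M_1$, $M_2$, $M_3$, $M_4$, $M_7$, $M_8$ and $M_{13}$ are rational over $\Q$.
\end{theorem}

\subsection{Weierstrass equations}\label{sec:1}

Modulo $\Gm$, a general pair $(f,g)\in S^8\oplus S^{12}$ is determined by $[f]$, $[g]$ and $f^{\tns3}\tns g^{\tns-2}$. Hence $(S^8\oplus S^{12})/\Gm$ is birational to a $\PGL_2$-linearized line bundle over $\PP(S^8)\times\PP(S^{12})$. Eight general points of $\PP^1$ have no automorphisms, so $M_1\sim\PP(S^8)/\PGL_2\times\A^{13}$. This is rational by Lemma~\ref{lem:pgl2}.

\subsection{Curves of bidegree $(4,4)$}\label{sec:2}

Let $R=S^3\tns S^2$, $R'=S^1\tns S^4$ and $E=S^4\tns S^4\cong E^\vee$. Define $\Phi:R\tns R'\to E$ by multiplication in the first factor and by the action of $S^2\cong\mathfrak{sl}_2$ on $S^4$ in the second. Write elements of the first factor as polynomials in $x$. In the monomial basis $v_0,\dots,v_4$ of the second factor $S^4$, the Lie algebra is spanned by the operators
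\[
D_-v_j=jv_{j-1},\qquad D_0v_j=(j-2)v_j,\qquad D_+v_j=(4-j)v_{j+1}.
\]
We check the hypotheses of Lemma~\ref{lem:double} for $K=\langle D_-+xD_0,\ x^3D_+-x^2D_0\rangle$.

Suppose that $(D_-+xD_0)(\alpha_0+x\alpha_1)+(x^3D_+-x^2D_0)(\beta_0+x\beta_1)=0$. Then
\[
D_-\alpha_0=0,\quad D_-\alpha_1=-D_0\alpha_0,\quad D_0\alpha_1=D_0\beta_0,\quad D_+\beta_0=D_0\beta_1,\quad D_+\beta_1=0.
\]
The first two equations give $\alpha_0,\alpha_1\in\langle v_0,v_1\rangle$, and the last two give $\beta_0,\beta_1\in\langle v_3,v_4\rangle$. As $D_0$ is invertible on each of these planes, we get $\alpha_1=\beta_0=0$, and then $\alpha_0=\beta_1=0$. This proves (a).

Let $f$ vanish on all the vectors $x^iv_j$ except for
\[
f(x^3v_0)=2,\quad f(x^4v_1)=-1,\quad f(x^2v_2)=1,\quad f(v_3)=-1,\quad f(xv_4)=2.
\]
Let $e_a,h_a,k_a$ $(0\le a\le3)$ be the basis of $R^\vee$ dual to $x^aD_-,x^aD_0,x^aD_+$. The map $R'\to R^\vee$ defined by $f\circ\Phi$ is as follows.
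\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
v_j&-4h_3&2e_3+3k_2&-2k_0&3e_2-h_0+2k_1&-4e_0+4h_1\\
xv_j&-4h_2-4k_3&2e_2+h_3+3k_1&-2e_3&3e_1+2k_0&4h_0
\end{array}
\]
Its image contains $h_3,k_0,e_3,h_0$, hence $k_2,e_1$, hence $e_2,k_1$. It also contains $e_0-h_1$ and $h_2+k_3$. So the image is the ten-dimensional annihilator of $K$, which proves (b).

Thus $\PP(E)$ is birational to the projectivization of a $\PGL_2^2$-linearized bundle of rank $5$ on $\Gr(2,R)$. Put $Y=\PP(S^3\tns S^3)$, which contains $\PGL_4$ as an open subset. By Lemma~\ref{lem:homog}(c) and (a),
\[
\Gr(2,R)/\PGL_2^2\sim\bigl(\PGL_2\backslash\PGL_4\times\PGL_2\backslash\PGL_3\bigr)/\PGL_2\sim\bigl(Y\times\PP(\Sym^2S^2)\bigr)/\PGL_2^2 .
\]
The group $\PGL_2^2$ acts generically freely on $Y$, because a general curve of genus $4$ has no automorphisms. The action on $\Gr(2,R)$ is therefore generically free too, and $M_2\sim Y/\PGL_2^2\times\A^9$.

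The bundle $S^1\tns S^1\tns\cO(-1)$ on $Y$ is $\PGL_2^2$-linearized. Hence
\[
Y/\PGL_2^2\times\A^3\sim\bigl(Y\times\PP(S^1\tns S^1)\bigr)/\PGL_2^2\sim Y/\PGL_2,
\]
where the last action is the diagonal one. So $M_2\sim Y/\PGL_2\times\A^6$, which is rational by Lemma~\ref{lem:pgl2}.

\subsection{Pencils of plane cubics and surfaces of bidegree $(2,3)$}\label{sec:3}

Through \S\ref{sec:7}, let $G=\PGL_3$, $\fg=\mathfrak{sl}_3$, $R=\Sym^3(3)$ and $\cP=\Gr(2,R)/G$. Note that $R$ is a linear representation of $G$.

\begin{proposition}\label{prop:pencils}
The group $G$ acts generically freely on $\Gr(2,R)$ and on $\Gr(3,R)$. The variety $\cP\times\A^{10}\sim\PP(R)^2/G\times\A^8$ is rational.
\end{proposition}

\begin{proof}
An element $\diag(1,1,t)\ne1$ has $e(g)\le6$, and its class has dimension $4$. If $g$ is diagonal with distinct eigenvalues, then an eigenspace contains at most one of the monomials $x_i^2x_0,x_i^2x_1,x_i^2x_2$ for each $i$, so $e(g)\le4$. The two nontrivial unipotent classes have $e(g)=4$ and $e(g)=2$. Every class has dimension at most $6$, and the two Grassmannians have dimensions $16$ and $21$. So Lemma~\ref{lem:free} applies.

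A general point of $\PP(R)^2$ is a pencil with two marked members, so $\PP(R)^2/G\sim\cP\times\A^2$. The stabilizer of a general element of $\fg$ is a maximal torus, which acts faithfully on $\PP(R)$ and on $\fg$. Hence $G$ acts generically freely on $\PP(R)\times\fg$ and on $\fg^2$, and
\begin{align*}
\cP\times\A^{10}&\sim(\PP(R)^2\times\fg)/G\sim(\PP(R)\times\fg)/G\times\A^9\\
&\sim(\PP(R)\times\fg^2)/G\times\A^1\sim\fg^2/G\times\A^{10}.
\end{align*}

The rationality of $\fg^2/G$ is a theorem of Formanek \cite{F3}; here is a short argument over $\Q$. Diagonalize the first matrix. The torus invariants of the off-diagonal entries $x_{ij}$ of the second matrix are generated by the three products $p_k=x_{ij}x_{ji}$ and the two cyclic triple products $u_1,u_2$. They satisfy $p_1p_2p_3=u_1u_2$. Projection from the origin maps this hypersurface birationally onto $\PP^4$, on which $\fS_3$ acts linearly. Now apply Lemma~\ref{lem:noname} over the plane of traceless diagonal matrices, whose quotient by $\fS_3$ is $\A^2$.
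\end{proof}

By \eqref{eq:conic}, we have $M_3\sim\Gr(3,R)/G\times\A^5$. The variety of pencils contained in nets is a $\PP^2$-bundle over $\Gr(3,R)$ and a $\PP^7$-bundle over $\Gr(2,R)$. Therefore $\Gr(3,R)/G\times\A^2\sim\cP\times\A^7$, and $M_3\sim\cP\times\A^{10}$ is rational.

\subsection{Intersections of type $(1,1)$, $(2,2)$}\label{sec:4}

Normalize the $(1,1)$-form to $\omega=\sum x_iy_i$. Then $M_4\sim\PP(E)/G$, where $E$ is the space of $(2,2)$-forms modulo multiples of $\omega$. This is a self-dual representation of $G$ of dimension $27$. Let $\fg$ act on the vector $y$, and define
\[
\Phi:R\tns\fg\to E,\qquad \Phi(c,\xi)=\nabla c(x)\cdot(\xi y\times y).
\]
We check the hypotheses of Lemma~\ref{lem:double} for the Hesse pencil $K=\langle x_0x_1x_2,\ \frac13\sum x_i^3\rangle$.

Suppose that
\[
(x_1x_2,x_2x_0,x_0x_1)\cdot(\xi y\times y)+(x_0^2,x_1^2,x_2^2)\cdot(\xi'y\times y)=\omega\sum x_i\ell_i(y)
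\]
for linear forms $\ell_i$. The coefficients of $x_i^2$ give $(\xi'y\times y)_i=y_i\ell_i$. Taking the dot product with $y$, we get $\sum y_i^2\ell_i=0$, so all the $\ell_i$ vanish. Then $\xi y\times y$ and $\xi'y\times y$ vanish identically, so $\xi$ and $\xi'$ are scalar, hence zero. This proves (a).

Let $\zeta$ be a primitive cube root of unity. Let $\Gamma\cong(\Z/3)^2$ be the subgroup of $G(\C)$ generated by $\diag(1,\zeta,\zeta^2)$ and the cyclic permutation of the coordinates. Then $R^\Gamma=K$ and $\fg^\Gamma=0$. Each nontrivial character $\chi$ of $\Gamma$ occurs once in $R$ and once in $\fg$, say with eigenvectors $c_\chi$ and $\xi_\chi$.

We claim that the eight $\Gamma$-invariant vectors $\Phi(c_\chi,\xi_{\chi^{-1}})$ are nonzero. The normalizer of $\Gamma$ (the Hessian group) is transitive on the nontrivial characters, so it suffices to take $c=\sum\zeta^ix_i^3$ and $\xi=\diag(\zeta^{-i})$. The coefficient of $x_0^2$ in $\Phi(c,\xi)$ is then a nonzero multiple of $y_1y_2$. It is not divisible by $y_0$, so the form is not a multiple of $\omega$. This proves the claim.

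A general $\Gamma$-invariant $f\in E^\vee$ is nonzero on these eight vectors, and it vanishes on every nontrivial isotypic component of $E$. Hence it kills $\Phi(K\tns\fg)$, and $f\circ\Phi$ has rank $8$. This proves (b).

The bundle $\cE$ has rank $27-16=11$. So $M_4\sim\cP\times\A^{10}$, which is rational by Proposition~\ref{prop:pencils}.

\subsection{Intersections of type $(1,2)$, $(2,1)$}\label{sec:7}

Write $V=U\tns\Sym^2W\oplus\Sym^2U\tns W$. For $A\in U\tns\Sym^2W$, the requirement $(\varphi\tns1)A\in\Sym^3W$ imposes eight linear conditions on $\varphi$ in the nine-dimensional space $\Hom(U,W)$.

Take $U=W$ and $A=x\tns yz+y\tns zx+z\tns xy$. The only cubics with all partial derivatives in $\langle yz,zx,xy\rangle$ are the multiples of $xyz$, so the only solutions $\varphi$ are the scalars. It follows that for general $A$ the solution is unique up to scalars and is invertible.

We may therefore take the slice on which $U=W$ and $A$ is symmetric. Since $\Sym^2W\tns W\cong R\oplus\fg$, we obtain
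\[
M_7\sim\bigl(\PP(R)\times\PP(R\oplus\fg)\bigr)/G\sim\PP(R)^2/G\times\A^8.
\]
This is rational by Proposition~\ref{prop:pencils}.

\subsection{Pencils of $(2,2)$-curves and surfaces of tridegree $(2,2,2)$}\label{sec:8}

Now let $R=S^2\tns S^2$ and $G=\PGL_2^2$, so that $M_{13}\sim\Gr(2,R)/G$. View $R$ as the space of $3\times3$ matrices.

The pencil of traceless diagonal matrices has three singular members, whose left and right kernels are the coordinate axes. It follows that its stabilizer in $\PGL_3^2$ consists of the pairs $(n,{}^tn^{-1})$, with $n$ in the group $N\subset\PGL_3$ of monomial matrices. Its orbit has dimension $14$ and so is open. By Lemma~\ref{lem:homog}(a),
\[
M_{13}\sim\bigl(\PP(\Sym^2W)\times\PP(\Sym^2W^\vee)\bigr)/N,\qquad\dim W=3.
\]
Given a general symmetric matrix, a unique element of the diagonal torus of $\PGL_3$ makes its three off-diagonal entries equal. Hence $N$ acts generically freely on $\PP(\Sym^2W)$, with quotient $\A^3/\fS_3$, where $\fS_3$ permutes the diagonal entries. The second factor is the projectivization of the $N$-linearized bundle $\Sym^2W^\vee\tns\cO(-1)$. So $M_{13}\sim\A^3/\fS_3\times\A^5$ is rational, and $G$ acts generically freely on $\Gr(2,R)$.

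The action on $\Gr(3,R)$, which has dimension $18$, is also generically free by Lemma~\ref{lem:free}. Indeed, if one component of $g\ne1$ is trivial, then $e(g)\le6$ and the class has dimension $2$. Otherwise $e(g)\le5$ and the class has dimension $4$. Using \eqref{eq:conic}, and pencils contained in nets as in \S\ref{sec:3}, we find
\[
M_8\sim\Gr(3,R)/G\times\A^5\sim M_{13}\times\A^9.
\]
This completes the proof of Theorem~\ref{thm:classical}.

\section{Webs of quadrics: $4\tns\Sym^2(4)$}\label{sec:webs}

We turn to the space $M_{12}\sim\Gr(4,\Sym^2(4))/\PGL_4$ of quartic symmetroids.

\begin{theorem}\label{thm:webs}
The group $\PGL_4$ acts generically freely on $\Gr(4,\Sym^2(4))$, and the quotient $M_{12}$ is rational over $\Q$.
\end{theorem}

\subsection{Pairs of twisted cubics}

Passing to annihilators, we may replace a web by a six-dimensional space of quadratic forms on the dual space. Let $\mathcal H=\PGL_4/\PGL_2$ be the variety of twisted cubics, and let $N_C$ be the net of quadrics containing $C\in\mathcal H$. The next statement is classical and goes back to Reye; see \cite{Coble} for the resulting relation between symmetroids and rational plane sextics. We include a proof.

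\begin{proposition}\label{prop:reye}
The map $\{C_1,C_2\}\mapsto N_{C_1}+N_{C_2}$ from $\Sym^2\mathcal H$ to $\Gr(6,10)$ is birational.
\end{proposition}

\begin{proof}
Both varieties have dimension $24$, so it is enough to prove generic injectivity. The net of a twisted cubic is spanned by the minors of a $2\times3$ matrix of linear forms. For two general such matrices, the six minors generate all cubic forms. Indeed, this is an open condition, and it holds for matrices whose ideals of minors are $(x_0,x_1)^2$ and $(x_2,x_3)^2$.

So let $C_1,C_2$ be disjoint twisted cubics whose nets together generate all cubic forms. Each net generates a ten-dimensional space of cubics, so the sum $N=N_{C_1}+N_{C_2}$ is direct. Let $L$ be the space of linear forms, and let $Z\subset N\tns L$ be the space of linear syzygies. It has dimension $24-20=4$. Hence $Z=Z_1\oplus Z_2$, where $Z_i\subset N_{C_i}\tns L$ is the two-dimensional space of linear syzygies of $C_i$.

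In suitable coordinates, a nonzero element of $Z_i$ has coefficients $(sx_0+tx_1,\,sx_1+tx_2,\,sx_2+tx_3)$. These three forms are independent and cut out a point of $C_i$. Since the curves are disjoint, the tensor $z_1+z_2$ has rank $4$ whenever $z_1\in Z_1$ and $z_2\in Z_2$ are both nonzero. Thus $Z_1\cup Z_2$ is the set of elements of $Z$ of rank at most $3$. So $N$ determines $\{Z_1,Z_2\}$, and $Z_i$ determines $N_{C_i}$.
\end{proof}

An ordered pair of twisted cubics up to projective equivalence is a double coset of $\PGL_2$ in $\PGL_4=\PGL(S^3)$. Exchanging the two curves inverts the double coset. Therefore
\begin{equation}\label{eq:cosets}
M_{12}\sim\PGL(S^3)/\widetilde G,\qquad \widetilde G=\PGL_2^2\rtimes\langle\sigma\rangle,\qquad\sigma(g)=g^{-1},
\end{equation}
and the generic stabilizers of $\PGL_4$ on webs and of $\widetilde G$ on $\PGL(S^3)$ are isomorphic.

\subsection{Reduction to $2\times2$ matrices}

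The difficulty in \eqref{eq:cosets} is that $\sigma$ is not linear. We first split $g$ into two $2\times2$ blocks.

Let $g^\dagger$ denote the adjoint of $g$ for the invariant symplectic form on $S^3$. The self-adjoint endomorphisms form the representation $\wedge^2S^3=S^0\oplus S^4$. Let $a\mapsto J_a$ be the equivariant isomorphism from $S^4$ to the traceless ones, normalized by $J_{X^2Y^2}=\diag(1,-1,-1,1)$ in the monomial basis.

A traceless self-adjoint endomorphism of a four-dimensional symplectic space has scalar square, by the Pfaffian form of the Cayley--Hamilton theorem. This scalar is an invariant quadratic form in $a$. Writing $a=\sum_{k=-2}^2a_kX^{2+k}Y^{2-k}$, we therefore have
\[
J_a^2=I(a):=a_0^2-3a_1a_{-1}+12a_2a_{-2}.
\]
Let $\Sigma$ be the affine quadric $I=1$. For $a\in\Sigma$, put $W_a=\ker(J_a-1)$. Then $S^3=W_a\oplus W_{-a}$ is an orthogonal decomposition into symplectic planes. Let $\{a,\ell\}\in S^3$ be the Jacobian of $a$ and a linear form $\ell$, and define
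\[
e_a:S^1\to W_a,\qquad e_a(\ell)=(1+J_a)\{a,\ell\}.
\]

\begin{lemma}
For general $a\in\Sigma$, the map $e_a$ is an isomorphism.
\end{lemma}

\begin{proof}
The stabilizer in $\SL_2$ of a general binary quartic is the quaternion group of order $8$, which acts irreducibly on $S^1$. The map $e_a$ commutes with this group, so it is either zero or an isomorphism. It cannot vanish identically on the irreducible variety $\Sigma$, because $e_a(\ell)-e_{-a}(\ell)=2\{a,\ell\}$.
\end{proof}

Let $\mathcal Z=\Sigma\times\Sigma\times\PP(\Mat_2\oplus\Mat_2)$. To a general point $(a,b,[h_+:h_-])$ of $\mathcal Z$ we attach the element $g\in\PGL(S^3)$ defined by
\[
g\,e_a=e_b\,h_+,\qquad g\,e_{-a}=e_{-b}\,h_-.
\]

\begin{lemma}\label{lem:blocks}
This map identifies $\PGL(S^3)$ birationally with the quotient of $\mathcal Z$ by the involution
\[
\varepsilon(a,b,[h_+:h_-])=(-a,-b,[h_-:h_+]).
\]
It is $\widetilde G$-equivariant, where $(\gamma,\gamma')\in\PGL_2^2$ and $\sigma$ send $(a,b,[h_+:h_-])$ to
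\[
(\gamma a,\gamma'b,[\gamma'h_+\gamma^{-1}:\gamma'h_-\gamma^{-1}])\qquad\text{and}\qquad(b,a,[h_+^{-1}:h_-^{-1}]),
\]
respectively.
\end{lemma}

\begin{proof}
Invariance under $\varepsilon$ and equivariance follow at once from the definition. The map $g$ takes $W_{\pm a}$ to $W_{\pm b}$. These are orthogonal symplectic planes, so $g^\dagger g$ acts by a scalar on each of $W_a$ and $W_{-a}$. For general $h_\pm$ the two scalars are different. Hence $g$ determines $a$ up to sign. Once $a$ is chosen, $J_b=gJ_ag^{-1}$ determines $b$, and then $[h_+:h_-]$ is determined. The general fibers are thus the orbits of $\varepsilon$. As $\dim\mathcal Z=15$, the map is dominant.
\end{proof}

\subsection{Invariants of the connected group}

Using $\PGL_2^2$, we bring a general pair $h_\pm$ to the form
\[
h_+=\diag(x_1,x_2),\qquad h_-=\diag(y_1,y_2).
\]
This slice is preserved by $\varepsilon$ and $\sigma$. The subgroup of $\PGL_2^2$ that remains is generated by the diagonal torus and the involution $\omega$ that exchanges $X$ and $Y$ in both factors.

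An element $(t,t')$ of the torus multiplies $a_k$ by $t^k$ and $b_k$ by $t'^k$. It multiplies $x_1$ and $y_1$ by $t'/t$. Hence the following functions are torus invariants:
\begin{gather*}
p=\Bigl(a_0,\ \frac{a_2a_{-1}}{a_1},\ \frac{a_{-2}a_1}{a_{-1}}\Bigr),\qquad
\bar p=\Bigl(b_0,\ \frac{b_2b_{-1}}{b_1},\ \frac{b_{-2}b_1}{b_{-1}}\Bigr),\\
r_1=\frac{x_1}{y_1},\qquad r_2=\frac{x_2}{y_2},\qquad \rho=\frac{x_1a_1}{x_2b_1}.
\end{gather*}
For $p=(p_0,p_1,p_2)$, put $P(p)=p_0^2+12p_1p_2$ and $p^*=(p_0,p_2,p_1)$. The equations $I(a)=I(b)=1$ become
\[
c:=3a_1a_{-1}=P(p)-1,\qquad \bar c:=3b_1b_{-1}=P(\bar p)-1.
\]
A unique element of the torus achieves $a_1=b_1=1$. After this normalization, $p$ and $\bar p$ determine $a$ and $b$, while $r_1,r_2,\rho$ determine $[x_1:x_2:y_1:y_2]$. So the torus acts generically freely, and its field of invariants is the rational function field
\[
\Omega=\Q(p,\bar p,r_1,r_2,\rho)
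\]
in nine variables. The three involutions act on $\Omega$ as follows.
\[
\begin{array}{c|ccccc}
&p&\bar p&r_1&r_2&\rho\\ \hline
\varepsilon&-p&-\bar p&1/r_1&1/r_2&\rho r_2/r_1\\
\omega&p^*&\bar p^{\,*}&r_2&r_1&c/(\bar c\rho)\\
\sigma&\bar p&p&1/r_1&1/r_2&1/\rho
\end{array}
\]
They generate a group $(\Z/2)^3$, and the first two columns show that it acts faithfully. Thus $\widetilde G\times\langle\varepsilon\rangle$ acts generically freely on $\mathcal Z$. By Lemma~\ref{lem:blocks} and \eqref{eq:cosets}, this proves the first assertion of Theorem~\ref{thm:webs}, and shows that
\[
\Q(M_{12})=\Omega^{\langle\varepsilon,\omega,\sigma\rangle}.
\]

\subsection{A quadric bundle with a section}

The action becomes simpler on the biquadratic extension
\[
\Omega'=\Omega(\kappa,u),\qquad \kappa^2=c/\bar c,\qquad u^2=r_1r_2.
\]
In $\Omega'$ we set
\[
v=\frac{r_1}u,\qquad\theta=\frac{\rho}{\kappa v},\qquad p_\pm=\frac{p\pm\kappa\bar p}{1\pm\kappa}.
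\]
Let $P(\,\cdot\,,\cdot\,)$ be the symmetric bilinear form with $P(p,p)=P(p)$. Since $P(p)-\kappa^2P(\bar p)=1-\kappa^2$, we have
\begin{equation}\label{eq:bisectors}
P(p_+,p_-)=1.
\end{equation}
Conversely, $r_1=uv$, $r_2=u/v$ and $\rho=\kappa v\theta$, while $p$ and $\bar p$ are recovered linearly from $p_\pm$ over $\Q(\kappa)$. Hence $\Omega'=\Q(\kappa,u,v,\theta,p_+,p_-)$. As $\Omega'$ has transcendence degree $9$, \eqref{eq:bisectors} is the only relation among these ten generators.

We extend $\varepsilon,\omega,\sigma$ to $\Omega'$, and choose generators $\alpha,\beta$ of $\operatorname{Gal}(\Omega'/\Omega)$, by the first two columns of the next table. The other columns follow from the definitions and from $r_1/r_2=v^2$.
\[
\begin{array}{c|ccccc}
&\kappa&u&v&\theta&p_\pm\\ \hline
\varepsilon&\kappa&1/u&1/v&\theta&-p_\pm\\
\omega&\kappa&u&1/v&1/\theta&p_\pm^*\\
\sigma&1/\kappa&1/u&1/v&1/\theta&p_\pm\\
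\alpha&-\kappa&u&v&-\theta&p_\mp\\
\beta&\kappa&-u&-v&-\theta&p_\pm
\end{array}
\]
These five involutions commute, and their fixed field is $\Q(M_{12})$.

The function $C(t)=(t-1)/(t+1)$ satisfies $C(1/t)=-C(t)$ and $C(-t)=1/C(t)$. We replace $\kappa,u,v,\theta$ by the generators
\[
k=C(\kappa),\qquad l=C(u)C(v),\qquad m=C(\theta),\qquad s=C(v).
\]
The table becomes
\begin{equation}\label{eq:final}
\begin{array}{c|ccccc}
&k&l&m&s&p_\pm\\ \hline
\varepsilon&k&l&m&-s&-p_\pm\\
\omega&k&-l&-m&-s&p_\pm^*\\
\sigma&-k&l&-m&-s&p_\pm\\
\alpha&1/k&l&1/m&s&p_\mp\\
\beta&k&1/l&1/m&1/s&p_\pm
\end{array}
\end{equation}
Let $L=\Q(k,l,m)$ and $\Delta=\langle\omega,\sigma,\alpha,\beta\rangle\cong(\Z/2)^4$. The group $\Delta$ acts faithfully on $L$.

\begin{lemma}\label{lem:quadric}
The field $\Q(M_{12})$ is purely transcendental over $L^\Delta$.
\end{lemma}

\begin{proof}
Consider the smooth quadric
\[
Q=\{[p_+:p_-:s_1:s_2]\ :\ P(p_+,p_-)=s_1s_2\}\subset\PP^7.
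\]
A general point of $Q$ has two representatives with $s_1s_2=1$, and they differ by a sign. So by \eqref{eq:bisectors}, the point $[p_+:p_-:s:1/s]$ identifies the fixed field of $\varepsilon$ with $L(Q)$.

By \eqref{eq:final}, the elements $\omega,\sigma,\alpha,\beta$ act linearly on $\PP^7$. They send $[p_+:p_-:s_1:s_2]$ to
\[
[p_+^*:p_-^*:-s_1:-s_2],\quad[p_+:p_-:-s_1:-s_2],\quad[p_-:p_+:s_1:s_2],\quad[p_+:p_-:s_2:s_1],
\]
respectively. By Galois descent along $L/L^\Delta$, the field $\Q(M_{12})=L(Q)^\Delta$ is the function field of a smooth quadric in $\PP^7$ over $L^\Delta$.

Comparing with the first three columns of \eqref{eq:final}, we see that the map
\[
(k,l,m)\longmapsto[\,(k,0,0):(k^{-1},0,0):l:l^{-1}\,]\in Q
\]
is $\Delta$-equivariant. For $\sigma$ this uses the rescaling of all eight coordinates by $-1$. The descended quadric therefore has an $L^\Delta$-point, and projection from that point shows that it is rational.
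\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:webs}$]
By Lemma~\ref{lem:quadric}, it remains to show that $L^\Delta$ is rational. Put
\[
t_1=C(k^2),\quad t_2=C(l^2),\quad t_3=C(m^2),\quad y=\frac{8klm}{(k^2+1)(l^2+1)(m^2+1)}.
\]
Then $L^{\langle\omega,\sigma\rangle}=\Q(k^2,l^2,m^2,klm)=\Q(t_1,t_2,t_3,y)$, and $y^2=\prod(1-t_i^2)$. Both $\alpha$ and $\beta$ fix $y$. The first changes the signs of $t_1,t_3$, and the second those of $t_2,t_3$. So $L^\Delta$ is generated by $A=t_1^2$, $B=t_2^2$, $w=t_3/(t_1t_2)$ and $z=y/(1-A)$. These satisfy
\[
(1-A)z^2=(1-B)(1-w^2AB).
\]
This equation is linear in $A$, so $L^\Delta=\Q(B,w,z)$.
\end{proof}

\section{$2\tns2\tns\Sym^2(4)$ and $\Sym^2(2)\tns\Sym^2(4)$}\label{sec:quadrics}

These two spaces lie over the spaces of webs and of nets of quadrics, respectively.

\begin{theorem}\label{thm:quadrics}
The spaces $M_5$ and $M_{10}$ are rational over $\Q$.
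\end{theorem}

Let $R=\Sym^2(4)$. The center of $\SL_4$ acts on $R$ by $\pm1$, so the bundles $\wedge^2\cU$ and $\Sym^2\cU$ on $\Gr(m,R)$ are $\PGL_4$-linearized.

\subsection{Webs with a ruled quadric}

By \eqref{eq:ruled}, Lemma~\ref{lem:noname} and Theorem~\ref{thm:webs}, we have $M_5\sim M_{12}\times\A^9$. Hence $M_5$ is rational.

\subsection{Nets with a conic}\label{sec:nets}

We use two classical facts.
\begin{enumerate}
\item[(i)] Taking the discriminant curve and the cokernel sheaf of a net identifies $\Gr(3,R)/\PGL_4$ birationally with the moduli space of plane quartics with an even theta characteristic (Hesse and Dixon; see \cite[\S4]{Beau}).
\item[(ii)] The Scorza map, from the moduli space of plane quartics to the space in (i), is birational \cite[\S7]{DKa}.
\end{enumerate}
Both constructions commute with automorphisms of $\C$, so the two birational maps are defined over $\Q$.

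The group $\PGL_4$ acts generically freely on $\Gr(3,R)$. Indeed, a general plane quartic has no automorphisms, so the stabilizer of a general net $\langle q_0,q_1,q_2\rangle$ acts on the net by scalars. It therefore commutes with $q_0^{-1}q_1$ and $q_0^{-1}q_2$, and for a general net only scalar matrices do so.

By \eqref{eq:conic}, (i) and (ii), we get $M_{10}\sim\PP(\Sym^4(3))/\PGL_3\times\A^5$. The bundle $\Sym^2(3)\tns\cO(-1)$ on $\PP(\Sym^4(3))$ is $\PGL_3$-linearized, and $\Sym^4(S^2)=S^8\oplus S^4\oplus S^0$. Hence
\begin{align*}
M_{10}&\sim\bigl(\PP(\Sym^4(3))\times\PP(\Sym^2(3))\bigr)/\PGL_3\\
&\sim\PP(S^8\oplus S^4\oplus S^0)/\PGL_2\sim\PP(S^8)/\PGL_2\times\A^6.
\end{align*}
This is rational by Lemma~\ref{lem:pgl2}, which proves Theorem~\ref{thm:quadrics}.

\section{Penteracts: $2\tns2\tns2\tns2\tns2$ and $2\tns2\tns2\tns4$}\label{sec:pent}

In this section $R=2\tns2\tns2$ and $G=\PGL_2^3$, so that $M_{14}\sim\Gr(4,R)/G$.

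\begin{theorem}\label{thm:pent}
The group $G$ acts generically freely on $\Gr(4,R)$. The space $M_{14}$ is rational over $\Q$, and so is $M_9\sim M_{14}\times\A^9$.
\end{theorem}

\subsection{Four points on a Segre variety}

Group the last two factors of $R$. The Segre variety $\PP^1\times\PP^3\subset\PP(R)$ has codimension $3$ and degree $4$. A general three-dimensional linear subspace of $\PP(R)$ meets it in four points, which span the subspace. Hence $\Gr(4,R)$ is equivariantly birational to $\Sym^4(\PP^1\times\PP^3)$.

The first factor of $G$ acts generically freely on $(\PP^1)^4$. The quotient is the cross-ratio line $\PP(R_2)$, where $R_2$ is the two-dimensional irreducible representation of $\fS_4$. Next, $(\PP^3)^4\sim\PGL_4/T$, where $T$ is the diagonal torus. By Lemma~\ref{lem:homog}(b), its quotient by the other two factors of $G$ is
\[
Y=\Gr(3,\wedge^2U)/T,\qquad U=\langle e_0,e_1,e_2,e_3\rangle,
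\]
on which $\fS_4$ acts by permuting the $e_i$. Thus
\begin{equation}\label{eq:14}
M_{14}\sim(\PP(R_2)\times Y)/\fS_4.
\end{equation}
The torus $T$ acts faithfully, hence generically freely, on $\Gr(3,\wedge^2U)$. So $\dim Y=6$.

\subsection{Linearization}

\begin{proposition}\label{prop:linear}
The variety $Y$ is $\fS_4$-equivariantly birational to $R_3\oplus R_3'$, where $R_3$ and $R_3'$ are three-dimensional representations over $\Q$ and $R_3$ is faithful.
\end{proposition}

\begin{proof}
Throughout, $\{i,j,k\}=\{1,2,3\}$. For the Pl\"ucker quadratic form $q$, the space $\wedge^2U$ is the orthogonal sum of the three planes $P_j=\langle e_0\wedge e_j,\,e_i\wedge e_k\rangle$. Choose coordinates $(x,y)$ on each $P_j$ in which $q=xy$. Monomial matrices preserve $q$ up to a scalar and permute the planes $P_j$.

A general three-dimensional subspace of $\wedge^2U$ meets $P_j\oplus P_k$ in a line, and it is the sum of these three lines. This identifies $\Gr(3,\wedge^2U)$ birationally with $(\PP^3)^3$. Let $w_i$ span the line in $P_j\oplus P_k$, and let $(x_{ij},y_{ij})$ be its component in $P_j$. For each $j$, fix an ordering $(i,k)$ of the other two indices and put
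\[
b_j=x_{ij}y_{kj}+x_{kj}y_{ij},\qquad u_j=\frac{x_{ij}y_{kj}-x_{kj}y_{ij}}{b_j}.
\]
For all $i\ne j$, put
\[
z_{ij}=\frac{x_{ij}y_{ij}\,b_i}{b_jb_k}.
\]
The nine functions $u_j,z_{ij}$ are unchanged by rescaling the $w_i$ and by $T$. They satisfy $u_j^2+4z_{ij}z_{kj}=1$, that is,
\begin{equation}\label{eq:three}
u_j^2+(z_{ij}+z_{kj})^2-(z_{ij}-z_{kj})^2=1\qquad(j=1,2,3).
\end{equation}

These functions separate general $T$-orbits. Indeed, over $\C$ we may rescale the $w_i$ so that $b_1=b_2=b_3=1$. For each $j$, the functions then determine the four products of $x_{ij}$ or $x_{kj}$ with $y_{ij}$ or $y_{kj}$. So they determine the components in $P_j$ up to $(x,y)\mapsto(t_jx,t_j^{-1}y)$, and all these transformations are induced by $T$. Since $\dim Y=6$, it follows that $Y$ is birational to the product of the three quadric surfaces \eqref{eq:three}.

The $z_{ij}$ are built from values of $q$ and its polar form, and have degree $0$ in $q$. So $\fS_4$ permutes them through its quotient $\fS_3$. By \eqref{eq:three}, it permutes the $u_j$ up to sign. The element $(01)(23)$ acts on $P_1$ by $-1$ and exchanges the isotropic lines in each of $P_2$ and $P_3$. It therefore sends $(u_1,u_2,u_3)$ to $(u_1,-u_2,-u_3)$.

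Now project the $j$th quadric from its point $u_j=0$, $z_{ij}=z_{kj}=\frac12$. This gives the birational coordinates
\[
\frac{u_j}{1-z_{ij}-z_{kj}},\qquad\frac{z_{ij}-z_{kj}}{1-z_{ij}-z_{kj}}\qquad(j=1,2,3)
\]
on $Y$. The group $\fS_4$ permutes each of the two triples up to sign, and we let $R_3$ and $R_3'$ be the resulting representations. The element $(01)(23)$ acts nontrivially on $R_3$. It lies in every nontrivial normal subgroup of $\fS_4$, so $R_3$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:pent}$]
We have seen that $G$ acts generically freely on $(\PP^1\times\PP^3)^4$, and that $\fS_4$ acts faithfully on the quotient. Hence $G$ acts generically freely on $\Gr(4,R)$.

Let $R_4$ be the permutation representation of $\fS_4$. By \eqref{eq:14}, Proposition~\ref{prop:linear} and Lemma~\ref{lem:noname},
\[
M_{14}\sim R_3/\fS_4\times\A^4\sim(R_3\times R_4)/\fS_4\sim R_4/\fS_4\times\A^3\cong\A^7.
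\]
Finally, the center of $\SL_2^3$ acts on $R$ by $\pm1$, so $\wedge^2\cU$ is $G$-linearized. Then \eqref{eq:ruled} and Lemma~\ref{lem:noname} give $M_9\sim M_{14}\times\A^9$.
\end{proof}

\section{Symmetric penteracts and cubic surfaces}\label{sec:sym}

\begin{theorem}\label{thm:sym}
The spaces $M_{11}$, $M_{15}$, $M_{16}$, $M_{17}$, $M_{18}$ and $M_{19}$ are rational over $\Q$.
\end{theorem}

\subsection{$2\tns\Sym^4(2)$}\label{sec:18}

We have $M_{18}\sim\Gr(2,S^4)/\PGL_2$. The space $S^4$ is the hyperplane in $\Sym^2(S^2)$ annihilated by the invariant dual conic. By the slice method, $M_{18}$ is therefore the quotient by $\PGL_3$ of the variety of pairs consisting of a pencil of conics and a dual conic annihilating it.

A general pencil is projectively equivalent to the pencil of conics through four fixed rational points $[v_0],\dots,[v_3]$, with $\sum v_i=0$. Its stabilizer is $\fS_4$. Its annihilator has the basis $v_0^2,\dots,v_3^2$, which $\fS_4$ permutes. Hence $M_{18}\sim\PP^3/\fS_4=\PP(1,2,3,4)$ is rational, and $\PGL_2$ acts generically freely on $\Gr(2,S^4)$.

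\subsection{$2\tns2\tns\Sym^3(2)$ and $2\tns2\tns2\tns\Sym^2(2)$}

By \eqref{eq:ruled}, we have $M_{15}\sim\Gr(3,\wedge^2S^3)/\PGL_2$, where $\wedge^2S^3=S^4\oplus S^0$. Intersection with $S^4$ identifies this Grassmannian birationally with the rank $3$ bundle $S^4/\cU$ over $\Gr(2,S^4)$. By \S\ref{sec:18}, the action on it is generically free and $M_{15}\sim M_{18}\times\A^3$.

Next, $M_{11}\sim\Gr(2,(2\tns2)\tns S^2)/\PGL_2^3$. Applying the three parts of Lemma~\ref{lem:homog}, we obtain
\[
M_{11}\sim\bigl(\Gr(3,\wedge^2S^3)\times\PP(\Sym^2S^2)\bigr)/\PGL_2\sim M_{15}\times\A^5.
\]
So both spaces are rational.

\subsection{$\Sym^2(2)\tns\Sym^3(2)$}

We use \eqref{eq:conic} with $R=S^3$. The group $\PGL_2$ has an open orbit on $\Gr(3,S^3)\cong\PP(S^3)$. The stabilizer of the point $[XY(X+Y)]$ is $\fS_3$, acting on $S^1$ by its two-dimensional irreducible representation $R_2$. The fiber of $\cU$ at this point is the sum of $R_2$ and a character of order at most $2$. Its symmetric square is the sum of two copies of the permutation representation $\A^3=\mathbf 1\oplus R_2$. Hence
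\[
M_{16}\sim\PP(\mathbf 1\oplus R_2\oplus\A^3)/\fS_3\sim(R_2\times\A^3)/\fS_3\sim\A^3/\fS_3\times\A^2,
\]
which is rational.

\subsection{$\Sym^5(2)$ and $\Sym^3(4)$}

The ring of invariants of the binary quintic is generated by algebraically independent invariants of degrees $4,8,12$, and one of degree $18$ whose square is a polynomial in them \cite{GY}. For quaternary cubics the same holds with degrees $8,16,24,32,40$ and $100$ \cite{Bek}. The generators may be chosen over $\Q$, since taking invariants commutes with field extension.

A rational invariant on $\PP(V)$ is a ratio of two invariants of the same degree. As $4\nmid18$ and $8\nmid100$, the last generator cancels from such a ratio. So $M_{19}\sim\PP(1,2,3)$ and $M_{17}\sim\PP(1,2,3,4,5)$.

\medskip
This proves Theorem~\ref{thm:sym}. Together with Theorems~\ref{thm:classical}, \ref{thm:webs}, \ref{thm:quadrics} and \ref{thm:pent}, it gives the first assertion of Theorem~\ref{thm:main}. The second follows from Rosenlicht's theorem.

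\section{The remaining case: $4\tns4\tns4$}\label{sec:rr}

Let $R=\Mat_4$ and $G=\PGL_4^2$, so that $M_6\sim\Gr(4,R)/G$. A four-dimensional space of matrices defines a quartic surface in its projectivization, and a three-dimensional subspace of it defines a plane section. The moduli space in Theorem~\ref{thm:rr} is thus $\mathcal F/G$, where $\mathcal F$ is the variety of flags of subspaces of $R$ of dimensions $3$ and $4$.

\begin{proof}[Proof of Theorem $\ref{thm:rr}$]
The action of $G$ on $\Gr(4,R)$ is generically free \cite[\S4.2]{BHK}. So the $\PP^3$-bundle $\mathcal F\to\Gr(4,R)$ descends to a Severi--Brauer threefold over $\Q(M_6)$.

The action on $\Gr(3,R)$ is generically free by the argument used for nets of quadrics in \S\ref{sec:nets}. The center of $\SL_4^2$ acts on $R$ by fourth roots of unity. Hence the bundles $\cU\tns\det\cU$ and $(R/\cU)\tns\det\cU$ on $\Gr(3,R)$ are $G$-linearized. Since $\mathcal F=\PP(R/\cU)$ and $\PP(R^{\oplus3})\sim\PP(\cU^{\oplus3})$, Lemma~\ref{lem:noname} gives
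\[
\mathcal F/G\sim\Gr(3,R)/G\times\A^{12}\sim\PP(R^{\oplus3})/G\times\A^4.
\]
Normalizing the first of three matrices to be the identity, we identify $\PP(R^{\oplus3})/G$ with the quotient of $\Mat_4\times\Mat_4$ by simultaneous conjugation. Formanek \cite{F4} proved that this quotient is rational over the base field.
\end{proof}

Theorem~\ref{thm:rr} does not settle the rationality of $M_6$. In Lines 5 and 9, the center acts on the tautological bundle of rank $4$ by $\pm1$, so its exterior square descends. In Line~6 the center acts by a character of order $4$, and no power of $\det\cU$ can cancel it, so Lemma~\ref{lem:noname} does not apply to $\mathcal F\to\Gr(4,R)$. Whether $M_6$ is rational is the one part of the problem of Bhargava, Ho and Kumar that we leave open.

\begin{thebibliography}{99}

\bibitem{Beau} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

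\bibitem{Bek} N. D. Beklemishev, \emph{Invariants of cubic forms of four variables}, Moscow Univ. Math. Bull. \textbf{37} (1982), 54--62.

\bibitem{BHK} M. Bhargava, W. Ho, and A. Kumar, \emph{Orbit parametrizations for K3 surfaces}, Forum Math. Sigma \textbf{4} (2016), e18; arXiv:1312.0898.

\bibitem{BK} F. A. Bogomolov and P. I. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126(168)} (1985), 584--589.

\bibitem{BB} C. B\"ohning and H.-C. Graf von Bothmer, \emph{A Clebsch--Gordan formula for $\SL_3(\C)$ and applications to rationality}, Adv. Math. \textbf{224} (2010), 246--259.

\bibitem{Coble} A. B. Coble, \emph{Algebraic geometry and theta functions}, Amer. Math. Soc. Colloq. Publ., vol.~10, 1929.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, Algebraic groups and homogeneous spaces, Narosa, 2007, 113--186.

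\bibitem{DKa} I. Dolgachev and V. Kanev, \emph{Polar covariants of plane cubics and quartics}, Adv. Math. \textbf{98} (1993), 216--301.

\bibitem{DK} I. Dolgachev and S. Kond\=o, \emph{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. \textbf{77} (2013); arXiv:1201.6093.

\bibitem{F3} E. Formanek, \emph{The center of the ring of $3\times3$ generic matrices}, Linear Multilinear Algebra \textbf{7} (1979), 203--212.

\bibitem{F4} E. Formanek, \emph{The center of the ring of $4\times4$ generic matrices}, J. Algebra \textbf{62} (1980), 304--319.

\bibitem{GY} J. H. Grace and A. Young, \emph{The algebra of invariants}, Cambridge University Press, 1903.

\bibitem{Kat} P. I. Katsylo, \emph{Rationality of fields of invariants of reducible representations of $\SL_2$}, Moscow Univ. Math. Bull. \textbf{39} (1984), 80--83.

\bibitem{Kat3} P. I. Katsylo, \emph{Rationality of the moduli variety of curves of genus $3$}, Comment. Math. Helv. \textbf{71} (1996), 507--524.

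\bibitem{Ma} S. Ma, \emph{Rationality of fields of invariants for some representations of $\SL_2\times\SL_2$}, Compos. Math. \textbf{149} (2013); arXiv:1202.2947.

\end{thebibliography}

\end{document}
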